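\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of scattering and completeness for the
long range Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lindblad and Soffer on small data
completeness and large data scattering for the cubic--quintic NLS in one
dimension. Both follow from one pointwise change of the unknown, which turns
the long range equation into a short range equation with a polynomial right
hand side.
\end{abstract}

\section{Introduction}
This note is about the large time behavior of solutions of
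\begin{equation}\label{nls}
i\pa_t v+\pa_x^2v=\cN(v),\qquad \cN(v)=\beta|v|^2v+\gamma|v|^4v,
\end{equation}
where $x\in\R$ and $\beta,\gamma$ are real. Solutions with prescribed small
asymptotic data were constructed by Ozawa \cite{Oz}, and completeness for small
data is due to Hayashi and Naumkin \cite{HN}. The work closest to ours is that
of Lindblad and Soffer \cite{LS}, whose two theorems we reprove. The later
proofs of completeness in \cite{KP,IT} allow rougher data and give slower rates
of convergence; see the survey \cite{Mu}, and \cite{JS} for expansions to all
orders. Large asymptotic data are treated in \cite{GV3} in analytic classes,
and in weighted spaces in \cite{KM} for $\beta>0$ and in \cite{SW2} for the
cubic equation of either sign.

As in \cite{LS} we factor out the fundamental solution. For $t\ge1$ write
\begin{equation}\label{ray}
v(t,x)=(\Lambda V)(t,x)=t^{-1/2}e^{ix^2/4t}\,V(t,y),\qquad y=x/t .
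\end{equation}
Differentiation gives $i\pa_tv+\pa_x^2v-\cN(v)=\Lambda\Psi(V)$, so \eqref{nls}
is equivalent to
\begin{equation}\label{psi}
\Psi(V)=i\pa_tV-\beta t^{-1}|V|^2V+t^{-2}\big(\pa_y^2V-\gamma|V|^4V\big)=0 .
\end{equation}
Without the terms of order $t^{-2}$ this is an ODE, with flow
\[
S_t(z)=z\,e^{-i\beta|z|^2\ln t},\qquad z\in\mathbb C .
\]
For real functions $a(y)$, $b(y)$ the expected asymptotic form is therefore
\begin{equation}\label{v0}
v_0=\Lambda V_0,\qquad V_0=S_t(ae^{ib})=a\,e^{i(b-\beta a^2\ln t)} .
\end{equation}
We measure errors in $X=L^2\cap L^\infty$, noting that
\[
\|(V-V_0)(t)\|_X=\|(v-v_0)(t)\|_{L^2}+t^{1/2}\|(v-v_0)(t)\|_{L^\infty}.
\]

The first theorem says that every smooth, rapidly decaying profile is attained.

\begin{theorem}\label{scattering}
Let $\beta,\gamma\in\R$ and let $a,b$ be real Schwartz functions. There are
$T\ge1$ and a smooth solution $v$ of \eqref{nls} on $[T,\infty)\times\R$ with
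\begin{equation}\label{rate1}
\|(v-v_0)(t)\|_{L^2}+t^{1/2}\|(v-v_0)(t)\|_{L^\infty}
\le C\,t^{-1}(1+\ln t)^2,\qquad t\ge T .
\end{equation}
If $\gamma\ge0$, then $v$ is global and one can take $T=1$.
\end{theorem}

The second says that every small solution has a profile.

\begin{theorem}\label{completeness}
Let $\beta,\gamma\in\R$ and $f\in C_0^\infty(\R)$. For all small
$\varepsilon>0$, \eqref{nls} has a global smooth solution with
$v(0)=\varepsilon f$, and there are real functions $a,b$ such that
\begin{equation}\label{rate2}
\|(v-v_0)(t)\|_{L^2}+t^{1/2}\|(v-v_0)(t)\|_{L^\infty}
\le C\varepsilon\, t^{-1+C\varepsilon^2},\qquad t\ge1 .
\end{equation}
The constant $C$ depends only on $\beta,\gamma$ and $f$.
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{LS}, the first of which assumes
that $\beta$ is nonnegative or small. The estimates have to be read away from
$t=0$, where $v_0$ is singular. For $\gamma<0$ one cannot always take $T=1$;
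see the end of Section~\ref{sec:infinity}.

The cubic term is usually removed with the integrating factor
$\exp(i\beta\int_1^t|V|^2\,ds/s)$, which depends on the whole past of the
solution. One then shows in turn that $|V|$ is bounded, that it converges, and
that the renormalized phase converges. We instead pull $V$ back by the flow of
the ODE:
\[
W=S_t^{-1}(V)=V e^{i\beta|V|^2\ln t}.
\]
This substitution is pointwise in $t$ and $y$, and it transforms \eqref{psi}
into $\pa_tW=t^{-2}P_t(W)$ with $P_t$ a polynomial.
Theorem~\ref{completeness} then reduces to Cook's argument: a single integrable
bound for $\pa_tW$ gives the decay, the amplitude and the phase together. For
Theorem~\ref{scattering}, the Picard iterates of the new equation are
approximate solutions of every order, whatever the sign or size of $\beta$.
They replace both the separate argument for small $\beta$ in \cite[\S2]{LS} and
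the Newton scheme of \cite[\S5]{LS}, in which a linearized operator is inverted
on expansions in $t^{-k}\ln^jt$. We need no stationary phase or wave packets,
and none of the modified energies used for rough data in \cite{KM,SW2}.

Several ingredients are borrowed. From \cite{LS} we keep the slowly growing
$H^3$ bound, and the idea that a sufficiently accurate approximate solution can
be corrected without any smallness. Finitely many successive approximations
with loss of derivatives were used for amplitude--phase systems by Ginibre and
Velo \cite{GV2}. The nilpotency in Section~\ref{sec:flow} is known for the
linearized equation \cite{BV,SW2}. The map $S_t$ and its differential are used
in \cite{SW2} to estimate the profile, and a different nonlinear normal form
appears in \cite{SW1}. Lemma~\ref{tame} is Moser's inequality, with a proof by
a classical device of approximation theory in place of the interpolation
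inequalities of \cite[\S3]{LS}.

\section{The asymptotic flow as a change of variables}\label{sec:flow}
The map $S_t$ preserves the modulus and has inverse $S_{1/t}$. Its real
differential is
\begin{equation}\label{DS}
DS_t(z)=e^{-i\beta|z|^2\ln t}\,\big(1-(\ln t)N_z\big),
\qquad N_zh=2i\beta z\re(\bar zh).
\end{equation}
Since $N_zh$ is an imaginary multiple of $z$, we have $N_z^2=0$. Hence
$1-(\ln t)N_z$ and $1+(\ln t)N_z$ are inverse to each other. Moreover
\begin{equation}\label{lip}
\big|\big(1\pm(\ln t)N_z\big)h\big|\le\big(1+2|\beta|m^2\ln t\big)|h|
\le t^{2|\beta|m^2}|h|,\qquad |z|\le m,\quad t\ge1 .
\end{equation}
In particular $S_t$ has Lipschitz constant at most $t^{2|\beta|m^2}$ on the
disc $|z|\le m$.

\begin{lemma}\label{conj}
Let $V=S_t(W)$ be $C^1$ in $t$ and $C^2$ in $y$. Put $\theta=\beta|W|^2\ln t$
and
\begin{align}
Q_t(W)&=ie^{i\theta}\big(\pa_y^2V-\gamma|V|^4V\big)
=i\big((\pa_y-i\pa_y\theta)^2W-\gamma|W|^4W\big),\label{Q}\\
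P_t(W)&=\big(1+(\ln t)N_W\big)Q_t(W).\label{P}
\end{align}
Then
\begin{equation}\label{identity}
\Psi(V)=i\,DS_t(W)\big(\pa_tW-t^{-2}P_t(W)\big).
\end{equation}
Thus $\Psi(V)=0$ if and only if $\pa_tW=t^{-2}P_t(W)$.
\end{lemma}

\begin{proof}
As $S_t$ is the flow of the ODE, the chain rule gives
$i\pa_tV-\beta t^{-1}|V|^2V=i\,DS_t(W)\pa_tW$. The remaining terms of $\Psi(V)$
are $-it^{-2}e^{-i\theta}Q_t(W)=-it^{-2}DS_t(W)P_t(W)$.
\end{proof}

No exponential is left in the last expression in \eqref{Q}. So $P_t(W)$ is a
polynomial in $W$, $\overline W$, their first two $y$-derivatives and $\ln t$,
and it vanishes for $W=0$.

\section{Energy bounds for the initial value problem}\label{sec:energy}
We use the elementary local theory, see \cite[\S3.3]{T}. For integers $k\ge1$
the space $H^k$ is an algebra, on which the linear propagators
$e^{i(t-s)\pa_x^2}$ of \eqref{nls} and $e^{i(1/s-1/t)\pa_y^2}$ of \eqref{psi}
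are unitary. The contraction principle therefore solves either equation in
$H^k$, for a time that depends only on the norm of the data. Bounded solutions
that are continuous in $L^2$ are unique, by Gronwall's inequality in $L^2$.

\begin{lemma}\label{tame}
If $g(u)=|u|^{p-1}u$ with $p=3$ or $5$, then
$\|g(u)\|_{H^k}\le C_k\|u\|_{L^\infty}^{p-1}\|u\|_{H^k}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. Define $u_\lambda$ by
$\widehat{u_\lambda}=\chi(\xi/\lambda)\widehat u$, so that
$\|u_\lambda\|_{L^\infty}\le C\|u\|_{L^\infty}$. The Fourier transform of
$g(u_\lambda)$ vanishes for $|\xi|>5\lambda$. By Plancherel's theorem,
\[
\int_{|\xi|>5\lambda}|\widehat{g(u)}|^2\,d\xi
\le\|g(u)-g(u_\lambda)\|_{L^2}^2
\le C\|u\|_{L^\infty}^{2p-2}\int_{|\xi|>\lambda/2}|\widehat u|^2\,d\xi .
\]
Integrating against $\lambda^{2k-1}d\lambda$ over $\lambda>0$ bounds
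$\|\pa^kg(u)\|_{L^2}$. The bound for $\|g(u)\|_{L^2}$ is obvious.
\end{proof}

By this lemma, Duhamel's formula and Gronwall's inequality, a solution of
either equation that is in $H^k$ at one time continues in $H^k$, in both time
directions, as long as it stays bounded. In particular, if $V$ is an $H^3$
solution of \eqref{psi} with $|V|\le m\le1$ on $[1,t]\times\R$, then
\[
\|V(\tau)\|_{H^3}\le\|V(1)\|_{H^3}+Cm^2\int_1^\tau\|V(s)\|_{H^3}\frac{ds}{s},
\qquad 1\le\tau\le t,
\]
and so
\begin{equation}\label{energy}
\|V(t)\|_{H^3}\le t^{Cm^2}\|V(1)\|_{H^3}.
\end{equation}
It remains to get from $t=0$ to $t=1$.

\begin{lemma}\label{start}
For small $\varepsilon$ the solution with $v(0)=\varepsilon f$ exists on
$[0,1]$, and $V(1,y)=e^{-iy^2/4}v(1,y)$ satisfies
$\|V(1)\|_{H^3}\le C\varepsilon$.
\end{lemma}

\begin{proof}
Let $\|u\|_\Sigma=\sum_{j+l\le3}\|x^j\pa_x^lu\|_{L^2}$. The space $\Sigma$ is
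an algebra, since in each term of Leibniz' formula one factor carries at most
one derivative and can be put in $L^\infty$. The free flow is a strongly
continuous group on $\Sigma$, since
$xe^{it\pa_x^2}=e^{it\pa_x^2}(x-2it\pa_x)$. Hence the Duhamel map is a
contraction on a ball of radius $C\varepsilon$ in $C([0,1];\Sigma)$. Finally
$\|V(1)\|_{H^3}\le C\|v(1)\|_\Sigma$.
\end{proof}

\section{Decay and completeness for small data}\label{sec:complete}
\begin{proof}[Proof of Theorem \ref{completeness}]
Let $V$ be the maximal forward $H^3$ solution of \eqref{psi} with the data of
Lemma~\ref{start}, and let $W=S_t^{-1}(V)$. Lemma~\ref{conj} applies, since
$H^3\subset C^2$ and $\pa_tV$ is continuous in $H^1$.

Suppose that $|V|\le m\le1$ up to time $t$. The first expression in \eqref{Q}
and Sobolev's inequality give $\|Q_t(W)\|_X\le C\|V(t)\|_{H^3}$. With
\eqref{lip} and \eqref{energy} this yields
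\begin{equation}\label{cook}
\|\pa_tW(t)\|_X=t^{-2}\|P_t(W)\|_X\le A\varepsilon\,t^{-2+Am^2}.
\end{equation}
Here $A\ge1$ depends only on $\beta,\gamma,f$, and we take it so large that
also $\|W(1)\|_X\le A\varepsilon$. Choose $m=4A\varepsilon$, with $\varepsilon$
so small that $Am^2\le1/2$. As long as $|V|\le m$, integration of \eqref{cook}
gives
\[
|V|=|W|\le A\varepsilon+A\varepsilon\int_1^\infty s^{-3/2}\,ds=3A\varepsilon<m .
\]
By continuity the bound $|V|\le m$ never fails. So $V$ is global and
\eqref{cook} holds for all $t\ge1$. It follows that $W(t)$ has a limit
$W_\infty$ in $X$, and that
\[
\|V(t)-S_t(W_\infty)\|_X\le t^{2|\beta|m^2}\|W(t)-W_\infty\|_X
\le 2A\varepsilon\,t^{-1+(A+2|\beta|)m^2}.
\]
This is \eqref{rate2}, with $a=|W_\infty|$ and $b$ an argument of $W_\infty$.

The function $\Lambda V$ continues the solution of Lemma~\ref{start} to all
$t\ge0$. This solution is bounded and its data lie in every $H^k$, so it is
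smooth by Section~\ref{sec:energy}. Negative times are covered by the symmetry
$v\mapsto\overline{v(-t,x)}$.
\end{proof}

\section{Higher order approximations and existence at infinity}
\label{sec:infinity}
Let $\cO_n$ be the space of continuous maps $t\mapsto G(t,\cdot)$ from
$[1,\infty)$ to the Schwartz class such that each Schwartz seminorm of $G(t)$
is $O(t^{-n}(1+\ln t)^M)$ for some $M$. This space is preserved by $\pa_y$ and
by conjugation. It is also preserved by multiplication by $y$, by $\ln t$, by
elements of $\cO_0$, and by $e^{i\theta}$ for real $\theta\in\cO_0$. Hence
$P_t$ and $S_t$ map $\cO_0$ to itself, and for $W,W'\in\cO_0$,
\begin{equation}\label{diff}
W-W'\in\cO_n\quad\Longrightarrow\quad
P_t(W)-P_t(W')\in\cO_n,\quad S_t(W)-S_t(W')\in\cO_n .
\end{equation}
For $P_t$ this holds because it is a polynomial. For $S_t$ one integrates
\eqref{DS} along the segment from $W'$ to $W$.

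We now iterate the equation for $W$ from infinity:
\begin{equation}\label{picard}
W_0=ae^{ib},\qquad W_{n+1}(t)=W_0-\int_t^\infty P_s(W_n(s))\,\frac{ds}{s^2},
\qquad V_n=S_t(W_n).
\end{equation}
Each step costs two derivatives, but no convergence will be needed.

\begin{lemma}\label{approx}
For $n\ge0$ we have $V_{n+1}-V_n\in\cO_{n+1}$ and $\Psi(V_n)\in\cO_{n+2}$.
Moreover
\begin{equation}\label{first}
\|(V_1-V_0)(t)\|_X\le C\,t^{-1}(1+\ln t)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operation $G\mapsto\int_t^\infty s^{-2}G\,ds$ maps $\cO_n$ to $\cO_{n+1}$.
By \eqref{diff} and induction, $W_{n+1}-W_n\in\cO_{n+1}$ and
\[
\pa_tW_n-t^{-2}P_t(W_n)=t^{-2}\big(P_t(W_{n-1})-P_t(W_n)\big)\in\cO_{n+2},
\]
where $W_{-1}=0$. The first two claims follow from \eqref{diff} and
\eqref{identity}.

Second derivatives of $S_t$ are $O((1+\ln t)^2)$ on bounded sets. So by
Taylor's formula, $V_1-V_0$ equals $DS_t(W_0)(W_1-W_0)$ up to an error
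$O(t^{-3/2})$ in $X$. For $N=N_{W_0}$ the relation $N^2=0$ gives
$(1-(\ln t)N)(1+(\ln s)N)=1+\ln(s/t)N$, and therefore
\[
DS_t(W_0)(W_1-W_0)
=-e^{-i\beta a^2\ln t}\int_t^\infty\big(1+\ln(s/t)N\big)Q_s(W_0)\,\frac{ds}{s^2}.
\]
By \eqref{Q} we have $\|Q_s(W_0)\|_X\le C(1+\ln s)^2$, and the substitution
$s=t\sigma$ gives \eqref{first}.
\end{proof}

Set $v_n=\Lambda V_n$ and $F_n=\Lambda\Psi(V_n)$. The map $\Lambda$ is an
isometry in $L^2$, and $\pa_x\Lambda=\Lambda(iy/2+t^{-1}\pa_y)$. Hence
Lemma~\ref{approx} gives, for all $n,j,k$ and as $t\to\infty$,
\begin{gather}
\|v_{n+1}-v_n\|_{H^k}=o(t^{-n}),\qquad \|F_n\|_{H^k}=o(t^{-n-1}),\label{small}\\
t^{1/2}\|\pa_x^jv_n\|_{L^\infty}\longrightarrow\|(y/2)^ja\|_{L^\infty}.
\label{size}
\end{gather}
What matters in \eqref{size} is that the limit does not depend on $n$.

\begin{lemma}\label{exact}
For each $k\ge1$ there is $n_k\ge2$ with the following property. If $n\ge n_k$
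and $T$ is sufficiently large, depending on $k$ and $n$, then \eqref{nls} has
exactly one solution $v\in C([T,\infty);H^k)$ with
$\|(v-v_n)(t)\|_{H^k}\le t^{-n}$ for $t\ge T$.
\end{lemma}

\begin{proof}
The solutions in question are $v=v_n+w$, where $w$ is a fixed point of
\[
\Phi w(t)=i\int_t^\infty e^{i(t-s)\pa_x^2}
\big(\cN(v_n+w)-\cN(v_n)-F_n\big)(s)\,ds
\]
in the closed unit ball of the norm
$\|w\|_*=\sup_{t\ge T}t^n\|w(t)\|_{H^k}$. Let $w,w'$ lie in this ball and let
$T$ be large. By \eqref{size} and the algebra property, multiplication by
$v_n(t)$, $w(t)$ or $w'(t)$ has norm at most $C_kt^{-1/2}$ on $H^k$, with $C_k$
independent of $n$. Each term of $\cN(v_n+w)-\cN(v_n+w')$ is, up to
conjugations, $w-w'$ times two or four such factors. Thus
\[
\|\cN(v_n+w)-\cN(v_n+w')\|_{H^k}\le K_k\,t^{-1}\|w-w'\|_{H^k},
\]
with $K_k$ independent of $n$. Since $\int_t^\infty s^{-n-1}ds=t^{-n}/n$, we get
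\[
\|\Phi w-\Phi w'\|_*\le\frac{K_k}{n}\,\|w-w'\|_* .
\]
By \eqref{small}, $\|\Phi0\|_*\le1/2$ for large $T$. So $\Phi$ is a contraction
of the ball into itself as soon as $n\ge2K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scattering}]
Let $v=\Lambda V$ be the solution of Lemma~\ref{exact} with $k=1$ and $n=n_1$.
Then $\|V-V_{n_1}\|_X\le Ct^{1/2-n_1}\le Ct^{-3/2}$, and
$V_{n_1}-V_1\in\cO_2$. Together with \eqref{first} this proves \eqref{rate1}.

To see that $v$ is smooth, let $\tilde v$ be the solution of Lemma~\ref{exact}
for an arbitrary $k$ and some $n>\max(n_1,n_k)$. By \eqref{small},
$\|\tilde v-v_{n_1}\|_{H^1}=o(t^{-n_1})$, so $\tilde v=v$ for large $t$ by
uniqueness. Thus $v(t)\in H^k$ for large $t$, and then for all $t\ge T$ by
Section~\ref{sec:energy}. Smoothness in $t$ follows from the equation.

Finally, $\|v\|_{L^2}$ and
$\int(|\pa_xv|^2+\frac\beta2|v|^4+\frac\gamma3|v|^6)\,dx$ are conserved, and
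$\|v\|_{L^4}^4\le\|v\|_{L^2}^3\|\pa_xv\|_{L^2}$. If $\gamma\ge0$ this bounds
the $H^1$ norm, so $v$ is global, and \eqref{rate1} extends to $t\ge1$ with a
larger constant.
\end{proof}

The proof also gives the expansion to all orders: comparing $v$ with $v_{n'}$
for large $n'$, we find $\|v-v_n\|_{H^k}=O(t^{-n-1}(1+\ln t)^M)$ for every $n$
and $k$, with some $M=M(n,k)$.

For $\gamma<0$ the time $T$ must depend on the data, even when $\beta=0$. In
that case $\overline{V(1/\tau,y)}$ solves the focusing quintic equation with
data $ae^{-ib}$ at $\tau=0$, and for suitable Schwartz data this solution blows
up before $\tau=1$, see \cite{Gl}.

\begin{thebibliography}{GV3}

\bibitem[BV]{BV} V. Banica and L. Vega,
\emph{Scattering for 1D cubic NLS and singular vortex dynamics},
J. Eur. Math. Soc. 14 (2012), 209--253.

\bibitem[GV2]{GV2} J. Ginibre and G. Velo,
\emph{Long range scattering and modified wave operators for some Hartree type
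equations II}, Ann. Henri Poincar\'e 1 (2000), 753--800.

\bibitem[GV3]{GV3} J. Ginibre and G. Velo,
\emph{Long range scattering and modified wave operators for some Hartree type
equations III. Gevrey spaces and low dimensions},
J. Differential Equations 175 (2001), 415--501.

\bibitem[Gl]{Gl} R. T. Glassey,
\emph{On the blowing up of solutions to the Cauchy problem for nonlinear
Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

\bibitem[HN]{HN} N. Hayashi and P. I. Naumkin,
\emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger
and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

\bibitem[IT]{IT} M. Ifrim and D. Tataru,
\emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one
space dimension}, Nonlinearity 28 (2015), 2661--2675.

\bibitem[JS]{JS} J. Jendrej and T. Salvi,
\emph{High-order long-time asymptotics for small solutions to the
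one-dimensional nonlinear Schr\"odinger equation}, arXiv:2602.19374.

\bibitem[KP]{KP} J. Kato and F. Pusateri,
\emph{A new proof of long-range scattering for critical nonlinear Schr\"odinger
equations}, Differential Integral Equations 24 (2011), 923--940.

\bibitem[KM]{KM} M. Kawamoto and H. Mizutani,
\emph{Modified wave operators for the defocusing cubic nonlinear Schr\"odinger
equation in one space dimension with large scattering data}, arXiv:2506.01871.

\bibitem[LS]{LS} H. Lindblad and A. Soffer,
\emph{Scattering and small data completeness for the critical nonlinear
Schr\"odinger equation}, Nonlinearity 19 (2006), 345--353.

\bibitem[Mu]{Mu} J. Murphy,
\emph{A review of modified scattering for the 1d cubic NLS},
RIMS K\^oky\^uroku Bessatsu B88 (2021), 119--146.

\bibitem[Oz]{Oz} T. Ozawa,
\emph{Long range scattering for nonlinear Schr\"odinger equations in one space
dimension}, Comm. Math. Phys. 139 (1991), 479--493.

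\bibitem[SW1]{SW1} J. Shen and Y. Wu,
\emph{Modified wave operators for nonlinear Schr\"odinger equations in the full
subcritical long range regime}, arXiv:2609.11095.

\bibitem[SW2]{SW2} J. Shen and Y. Wu,
\emph{Modified wave operators for the critical long-range nonlinear
Schr\"odinger equation}, arXiv:2611.31754.

\bibitem[T]{T} T. Tao,
\emph{Nonlinear dispersive equations: local and global analysis},
CBMS Regional Conf. Ser. in Math. 106, Amer. Math. Soc., 2006.

\end{thebibliography}
\end{document}
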